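# Admissible limits and the local Fatou theorem on Teichmüller space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyachi proved that a bounded pluriharmonic function on Teichmüller space has limits along almost all Teichmüller rays. We replace rays by Korányi approach regions, and global boundedness by a one-sided bound on those regions. More generally, we prove Plessner's theorem for arbitrary holomorphic functions. The main tool is a maximal inequality for Poisson integrals, obtained from a covering argument that is uniform over the thin part. It also proves Miyachi's conjectured description of the boundary values of $H^\infty$. In contrast with the unit ball, the Fatou theorem for Poisson integrals fails in $L^1$.

## 1. Introduction

Let $\mathcal T$ be the Teichmüller space of a surface of genus $g$ with $m$ punctures, where $n=3g-3+m\ge1$. Let $d$ be the Teichmüller distance and fix $o\in\mathcal T$. For a measured foliation $F\in\mathcal{MF}$ put $|F|_x=\operatorname{Ext}_x(F)^{1/2}$. We use the same letter for its class in $\mathcal{PMF}$. Let $\mathbf r^x_F$ be the Teichmüller ray from $x$ with vertical foliation $F$.

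Let $\mu_x$ be the normalized Thurston measure on $\mathcal{PMF}$ associated to $x$. "Almost every" refers to the common class of these measures. The *Poisson integral* of $\varphi\in L^1(\mu_o)$ is
$$P[\varphi](x)=\int\varphi\,d\mu_x=\int P(x,G)\varphi(G)\,d\mu_o(G),\qquad P(x,G)=\left(\frac{|G|_o}{|G|_x}\right)^{2n}.$$
Up to null sets, ending laminations identify $(\mathcal{PMF},\mu_x)$ with the Bers boundary and its pluriharmonic measure [M1]. So all statements below can be read on the Bers boundary.

### Previous results

Miyachi [M2] proved that a bounded pluriharmonic function $u$ has, for almost every $F$, a limit $u^*(F)$ along all the rays $\mathbf r^x_F$. He also proved that a bounded holomorphic function is constant if its radial limit is constant on a set of positive measure. In [M3] he proved that $u=P[u^*]$, together with an F. and M. Riesz type inequality for bounded log-plurisubharmonic functions. These are, to my knowledge, the strongest Fatou theorems known on $\mathcal T$. See [M4] for a recent application.

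They concern globally bounded functions and limits along rays. A limit along rays need not persist on any neighbourhood of a ray. On the unit ball of $\mathbb C^2$, the bounded function $w^2/(1-z^2)$ tends to $0$ along every geodesic ray ending at $(1,0)$, but has no limit on any invariant-metric neighbourhood of such a ray. On the ball, the appropriate theorems are those of Korányi [Ko] and Stein [St] on admissible convergence.

### New results

Following Abate's description of Korányi regions by horofunctions [A], put
$$\kappa(x,F)=d(o,x)+\log\frac{|F|_x}{|F|_o},\qquad \Gamma_a(F)=\{x\in\mathcal T:\kappa(x,F)<a\}\quad(a>0).$$
The function $\kappa(\cdot,F)$ is nonnegative and $2$-Lipschitz. It vanishes on $\mathbf r^o_F$ and is nonincreasing along every $\mathbf r^x_F$. Hence every bounded-distance neighbourhood of every ray $\mathbf r_F^x$ lies in some $\Gamma_a(F)$.

A function has *admissible limit* $L$ at $F$ if, for every $a$, it tends to $L$ as $x$ leaves all compact sets within $\Gamma_a(F)$. This notion does not depend on $o$.

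**Theorem 1.** There is $a_0=a_0(g,m)$ with the following property. Let $f$ be any holomorphic function on $\mathcal T$. Then for almost every $F$, either

1. $f$ has a finite admissible limit at $F$, or
2. $f(\Gamma_{a_0}(F)\setminus B)$ is dense in $\mathbb C$ for every compact $B\subset\mathcal T$.

If $f$ has the same finite admissible limit on a set of positive measure, then $f$ is constant.

Since $\mathcal T$ is simply connected, every real pluriharmonic function is the real part of a holomorphic function. This gives the following strengthening of the main theorem of [M2].

**Corollary 2.** A real pluriharmonic function has a finite admissible limit at almost every $F$ for which it is bounded above or below on $\Gamma_{a_0}(F)$. In particular, bounded pluriharmonic functions and positive pluriharmonic functions have finite admissible limits almost everywhere.

The main step concerns Poisson integrals, which need not be pluriharmonic. Put $M_a\varphi(F)=\sup_{\Gamma_a(F)}P[|\varphi|]$. Norms are taken with respect to $\mu_o$.

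**Theorem 3.** If $16n+1<p<\infty$ and $\varphi\in L^p$, then
$$\|M_a\varphi\|_p^p\le C(g,m,p)\,e^{2na}\|\varphi\|_p^p,$$
and $P[\varphi]$ has admissible limit $\varphi(F)$ at almost every $F$.

**Corollary 4.**

(a) If $f$ is bounded and holomorphic, then for every $0<p<\infty$,
$$\int\sup_{\Gamma_a(F)}|f|^p\,d\mu_o(F)\le C(g,m)\,e^{2na}\int|f^*|^p\,d\mu_o.$$

(b) A function $\varphi\in L^\infty$ is the boundary function of a bounded holomorphic function if and only if
$$\int\varphi(G)\,\bar\partial_xP(x,G)\,d\mu_o(G)=0\quad\text{for all }x\in\mathcal T.$$

Part (b) was conjectured in [M2, §5]. Necessity follows from [M3], and sufficiency is the new part.

We do not claim that $16n+1$ is optimal, but some restriction on $p$ is necessary.

**Theorem 5.** If $m=0$ and $g\ge2$, there is a nonnegative $\varphi\in L^1$ such that $P[\varphi]$ is unbounded along $\mathbf r^o_F$ for almost every $F$.

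### Method

Typical rays make arbitrarily deep excursions into the thin part, where $\mathcal T$ resembles a product. Known estimates for shadows of orbit points [Co, Y], or for the kernel at good return times [ER], are centred in the thick part. We need a covering lemma for all points of $\mathcal T$.

We attach to each $x$ a set of almost full $\mu_x$-measure, called its core. We show that two points whose cores meet are nearly aligned with $o$ (Proposition 5.2). Vitali's argument then gives Theorem 3. Theorem 1 follows by combining it with Miyachi's slicing by Teichmüller discs and Privalov's sawtooth construction.

## 2. Background

Positive constants $c,C$, and those implicit in $\asymp$, depend only on $(g,m)$ unless stated otherwise. A *curve* is an essential nonperipheral simple closed curve. Throughout, $0<\delta<1/10$.

For $G\ne0$, let $q$ be the quadratic differential on $x$ with vertical foliation $G$. For $\theta\in\mathbb R/\pi\mathbb Z$ put
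$$G_\theta=|\operatorname{Re}(e^{-i\theta}\sqrt q)|,\qquad H=G_{\pi/2}.$$
These foliations depend on $x$. The *angle* of a flat segment is measured counterclockwise from the vertical, modulo $\pi$. Thus the leaves of $G_\theta$ have angle $\theta$, and $i(G,G_\theta)=|\sin\theta|\,|G|_x^2$. We use the following known facts.

**(F1)** [GM, Ke] We have $|K|_x=\max\{i(K,L):|L|_x=1\}$, and $e^{d(x,y)}=\sup_\gamma|\gamma|_y/|\gamma|_x$ over curves $\gamma$. Also $|F|_{\mathbf r^x_F(t)}=e^{-t}|F|_x$.

**(F2)** ([D, §5]; see [M1, M2] for punctures.) The Thurston volume of $B_x=\{G:|G|_x\le1\}$ is independent of $x$. We normalize it to $1$, so that $\mu_x$ is the projection of the volume on $B_x$. The rotations $G\mapsto G_\theta$ preserve $\mu_x$. Hence $\mu_x$ is an average of the normalized Lebesgue measures on the boundary circles of the Teichmüller discs centred at $x$.

**(F3)** [Ma1, Ma2] For almost every $F$, the following hold. We have $i(F,\gamma)>0$ for all curves, and $i(F,G)=0$ only for multiples $G$ of $F$. For every $x$, the distance from $\mathbf r_F^x(t)$ to the ray $\mathbf r^o_F$ tends to $0$.

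**(F4)** [DLR, §2] A curve $\gamma$ has a flat geodesic representative, possibly passing through punctures. If its segments have lengths $l_e$ and angles $\psi_e$, then its flat length is $l_q(\gamma)=\sum l_e$, and
$$i(G_\theta,\gamma)=\sum_e l_e|\sin(\theta-\psi_e)|.$$
Since $\gamma$ is simple, its saddle connections do not cross, so at most $C$ distinct angles occur. It follows that $l_q(\gamma)\le i(G,\gamma)+i(H,\gamma)\le2l_q(\gamma)$ and, for $0<\theta<\pi/2$,
$$i(G_\theta,\gamma)+i(G_{-\theta},\gamma)=2\sum_e l_e\max\{\cos\theta\,|\sin\psi_e|,\ \sin\theta\,|\cos\psi_e|\}.\tag{2.1}$$

**(F5)** [I, Lemma 4.2] Let $T^k=\prod T_{\alpha_j}^{k_j}$ be a product of Dehn twists about distinct disjoint curves. For $K,L\in\mathcal{MF}$,
$$\sum_j(|k_j|-2)\,i(K,\alpha_j)i(\alpha_j,L)-i(K,L)\le i(T^kK,L)\le\sum_j|k_j|\,i(K,\alpha_j)i(\alpha_j,L)+i(K,L).$$

## 3. Typical flat metrics detect extremal length

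The estimates in this section are in the spirit of Minsky [Mi] and Rafi [R].

Fix $x$ and write $|\cdot|=|\cdot|_x$. Choose a pants decomposition $\alpha_1,\dots,\alpha_n$ with hyperbolic lengths $\ell_j\le C$, and put $\nu_j=|\alpha_j|$. By [Mk], $\nu_j^2\asymp\ell_j$. In particular $\nu_j\le C$.

Shrink the standard collars and cusp neighbourhoods by a small fixed amount. Their complement consists of pairs of pants of uniformly bounded geometry. The collar of $\alpha_j$ is
$$A_j=\{z=s+it:|t|<w_j/2\}/(z\sim z+1),$$
with hyperbolic metric $\ell_j|dz|/\cos(\ell_jt)$, where $c\le\ell_jw_j<\pi$. Thus $w_j\asymp\nu_j^{-2}$.

**Lemma 3.1.** For every nonzero integrable holomorphic quadratic differential $q$ on $x$ and every curve $\gamma$,
$$l_q(\gamma)\ge c\,\nu_j^{-2}\,l_q(\alpha_j)\,i(\gamma,\alpha_j).$$

*Proof.* Let $\sigma$ be the hyperbolic density and put $u=\log(|q|/\sigma^2)$. Then $\Delta_\sigma u=-2$ away from the zeros, and $u\to-\infty$ at zeros and punctures. For $u_0\in\mathbb R$ and $b>0$, the function $v=\min\{(u-u_0)^+,b\}$ therefore satisfies
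$$\int|\nabla v|^2=\int\nabla v\cdot\nabla u=2\int v\,dA_\sigma\le Cb.\tag{3.1}$$
The left side is conformally invariant.

The middle half of $A_j$ contains at least $cw_j$ disjoint subcylinders of a fixed height $h=h(g,m)$. Write one as $Z=\{0<t<h\}$, with $q=f(z)\,dz^2$. Rescale $q$ so that $\max_{t=h/2}|f|=1$. Then $l_q(\alpha_j)\le1$. On the middle half of $A_j$, the density $\sigma^2$ varies by a factor at most $2$. So we can choose $u_0$ with
$$\log|f|-1\le u-u_0\le\log|f|\quad\text{on }Z.$$

Let $b+1$ be the maximum of $\log|f|$ on $\{h/4\le t\le3h/4\}$, and suppose $b>0$. The function $t\mapsto\max_s\log|f(s+it)|$ is convex. Hence $v$ attains the value $b$ on every circle in one of the two outer quarters of $Z$. Also $v=0$ on the middle circle. The Sobolev inequality on circles, the Poincaré inequality in $t$, and (3.1) give
$$b^2\le C\int_Z(v^2+|\nabla v|^2)\,ds\,dt\le C\int_Z|\nabla v|^2\,ds\,dt\le Cb.$$

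Thus $|f|\le C$ on $\{h/4<t<3h/4\}$. The holomorphic functions with this bound and with $\max_{t=h/2}|f|=1$ form a compact family. On this family the functional $\int_{h/4}^{3h/4}\min_s|f(s+it)|^{1/2}dt$ is continuous and positive.

Every path crossing $Z$ therefore has $q$-length at least $c\,l_q(\alpha_j)$. Finally, every representative of $\gamma$ crosses $A_j$ at least $i(\gamma,\alpha_j)$ times. ∎

**Lemma 3.2.** Let $\gamma$ be a curve with $m_j=i(\gamma,\alpha_j)>0$ for all $j$. Then $\gamma=T^k\gamma_0$ for some $k\in\mathbb Z^n$, where $|\gamma_0|\le C\sum m_j/\nu_j$.

*Proof.* Put $\gamma$ in minimal position, with all its arcs in the pairs of pants of bounded length. Its arcs across $A_j$ are disjoint, so one power of $T_{\alpha_j}$ makes them all wind at most twice. The resulting curve $\gamma_0$ is homotopic to a path made of $m_j$ segments $\{s=\text{const}\}$ across each $A_j$, and at most $C\sum m_j$ arcs of bounded length in the thick part.

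Let $\phi$ be a unit area holomorphic quadratic differential. By the mean value inequality, each bounded arc has $\phi$-length at most $C$, and $\int|\phi(s+it)|\,dt\le C$ along each segment. By Cauchy–Schwarz, such a segment has $\phi$-length at most $Cw_j^{1/2}\le C/\nu_j$. Now use $|\gamma_0|\le\sup_\phi l_\phi(\gamma_0)$, which follows from (F1). ∎

Call $G$ *$\delta$-balanced at $x$* if $i(G,\alpha_j)\ge\delta\nu_j|G|$ for all $j$.

**Proposition 3.3.** The set of $G$ that are not $\delta$-balanced at $x$ has $\mu_x$-measure at most $C\delta$. If $G$ is $\delta$-balanced at $x$, then
$$i(G,K)+i(H,K)\ge c\,\delta^2|G|_x|K|_x\qquad(K\in\mathcal{MF}).\tag{3.2}$$

*Proof.* Off a null set, $\mathcal{MF}$ has Dehn–Thurston coordinates $(m_j,t_j)\in\mathbb R_{>0}^n\times\mathbb R^n$, with $m_j=i(\cdot,\alpha_j)$. Thurston measure is a constant multiple of Lebesgue measure, and $T_{\alpha_j}$ translates $t_j$ by $m_j$.

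On $B_x$ we have $m_j\le\nu_j$. Suppose $G$ and $T^kG$ both lie in $B_x$. Apply (F5) with $L$ such that $|L|=1$ and $i(\alpha_j,L)=\nu_j$. This gives
$$|k_j|m_j\nu_j\le2+2\sum_l m_l\nu_l\le C.$$
So each twist orbit meets $B_x$ in at most $\prod(1+C/(m_j\nu_j))$ points. The fibre of $B_x$ over $(m_j)$ thus has measure at most $\prod(m_j+C/\nu_j)\le C\prod\nu_j^{-1}$. Integrating over the part of $\prod(0,\nu_j]$ where some $m_j<\delta\nu_j$ proves the first assertion.

For (3.2), normalize $|G|=1$. By density, assume $K$ is a curve $\gamma=T^k\gamma_0$ as in Lemma 3.2, and now let $m_j=i(\gamma,\alpha_j)$. Since $l_q(\alpha_j)\ge\delta\nu_j$, Lemmas 3.1 and 3.2 give
$$|\gamma_0|+\sum m_j/\nu_j\le C\delta^{-1}l_q(\gamma).$$
The lower bound in (F5), with $L=G$, gives
$$\delta\sum|k_j|m_j\nu_j\le i(\gamma,G)+|\gamma_0|+2\sum m_j\nu_j\le C\delta^{-1}l_q(\gamma).$$
The upper bound in (F5) and (F1) now give $|\gamma|\le|\gamma_0|+\sum|k_j|m_j\nu_j\le C\delta^{-2}l_q(\gamma)$. Apply (F4). ∎

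## 4. Approximate linearity in fixed charts

We use standard facts on train tracks [PH] and on the piecewise linear structure of $\mathcal{MF}$ [FLP, PH]. The following choices are made once, independently of $x$.

Choose finitely many generic birecurrent train tracks $\tau$ whose cones of weights $V(\tau)$ cover $\mathcal{MF}$. By transverse recurrence, each branch of $\tau$ is crossed by a curve that hits $\tau$ efficiently, that is, without bigons. Choose a finite set $\mathcal B$ of curves containing such a curve for each branch, and large enough that
$$I:\mathcal{MF}\to\mathbb R^{\mathcal B},\qquad I(K)=(i(K,\beta))_{\beta\in\mathcal B},$$
is injective. Subdivide each $V(\tau)$ into finitely many closed convex cones, called *cells*, on which $I$ is linear.

Call $G$ *$\delta$-regular at $x$* if:

- **(R1)** $I(G_{3\delta})+I(G_{-3\delta})=2\cos(3\delta)\,I(G)$;
- **(R2)** every cell containing $G$ contains $G_\delta$ and $G_{-\delta}$.

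These are Borel conditions. By (2.1), (R1) says that no segment of a curve of $\mathcal B$ has angle in $(-3\delta,3\delta)$. Hence (R1) also holds with $\delta$ in place of $3\delta$. By (R2) and the injectivity of $I$, for every chosen track $\tau$ carrying $G$,
$$G_\delta+G_{-\delta}=2\cos\delta\;G\quad\text{in }V(\tau).\tag{4.1}$$

**Lemma 4.1.** The set of $G$ that are not $\delta$-regular at $x$ has $\mu_x$-measure at most $C\delta$.

*Proof.* Fix a circle $\theta\mapsto G_\theta$. Remove the boundedly many angles of segments of curves in $\mathcal B$. On each remaining interval $J$, the vector $I(G_\theta)$ has the form $X\cos\theta+Y\sin\theta$. So for $\theta_1<\theta<\theta_2$ in $J$, it is a positive combination of $I(G_{\theta_1})$ and $I(G_{\theta_2})$.

The image of a cell under $I$ is a convex cone, and $I$ is injective. Hence the $\theta\in J$ for which $G_\theta$ lies in a given cell form an interval. Remove the endpoints of these intervals too.

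At most $C$ angles have been removed, and $G_\theta$ is $\delta$-regular when $\theta$ is farther than $3\delta$ from all of them. Apply (F2). ∎

**Lemma 4.2.** Let $G\in V(\tau)$ be $\delta$-regular at $x$. There is a linear function $\lambda$ on $V(\tau)$ such that
$$|\lambda(K)-i(K,H)|\le2\cot\delta\; i(K,G)\qquad(K\in V(\tau)).$$

*Proof.* **Reduction to a closed surface.** If $m>0$, regard the punctures as cone points of order $3$. This orbifold is hyperbolic, so it has a finite cover by a closed surface. There $q$ lifts to a holomorphic differential and $\tau$ to a train track. Efficient intersection is preserved, since a punctured polygon lifts to a polygon with three times as many corners. Lifting is linear on weights and multiplies intersection numbers by the degree.

We may therefore work on a closed surface. We use only two properties, both of which lift:

- $\tau$ carries $G_{\pm\delta}$;
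- each branch is crossed efficiently by a curve with no segment of angle in $(-3\delta,3\delta)$.

**Thurston's form.** In the universal cover, leaves of laminations carried by $\tau$ follow train paths. If two leaves $k,r$ have linked endpoints, their train paths share a single segment. Call orientations of $k,r$ *coherent* if they agree on that segment. With coherent orientations, put $\epsilon(k,r)=1$ if $r$ crosses $k$ from right to left, and $\epsilon(k,r)=-1$ otherwise.

For a weighted multicurve $K\in V(\tau)$ and any $R\in V(\tau)$, the number $i(K,R)$ is the measure of the set of linked pairs of leaves, modulo deck transformations. Let $\omega(K,R)$ be the integral of $\epsilon$ over this set. This is Thurston's intersection form [PH, §3.2]. It is bilinear in the weights, being half the homological intersection number of the lifts to the orientation double cover of a tie neighbourhood of $\tau$. Define
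$$\lambda(K)=\frac{\omega(K,G_\delta)-\omega(K,G_{-\delta})}{2\sin\delta}.$$

By continuity it suffices to treat weighted multicurves $K$. Realize $K$ by flat geodesics. Up to a null set, the linked pairs for $(K,G_{\pm\delta})$ correspond to transverse intersections of its segments with nonsingular leaves of $G_{\pm\delta}$.

**Signs on steep segments.** Let a lift $k$ of a component of $K$ cross such a leaf $r$ at a point $p$, inside a segment of angle $\psi$ with $|\psi|<\delta$. We claim that the orientations making an acute angle at $p$ are coherent.

Choose a lift $\tilde\beta$ of one of the efficient curves that crosses a branch common to the two train paths. It meets each path exactly once, and its endpoints link those of both $k$ and $r$. So orientations are coherent exactly when the two forward endpoints lie on the same side of $\tilde\beta$.

Now realize $\tilde\beta$ as a flat geodesic. It is transverse to our segment, so after discarding countably many points we may assume $p\notin\tilde\beta$. Each of $k$ and $r$ has exactly one ray from $p$ that meets $\tilde\beta$. Both rays end on the far side of $\tilde\beta$, so they define coherent orientations.

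These rays and $\tilde\beta$ bound a geodesic triangle. Its vertex on $r\cap\tilde\beta$ is a regular point, and its angle there is at least $2\delta$. The flat universal cover is CAT(0), so the angle at $p$ is at most $\pi-2\delta$. The unoriented lines $k,r$ meet at an angle less than $2\delta$, so their obtuse angle exceeds $\pi-2\delta$. The angle between the two rays is therefore the acute one, proving the claim.

Thus on such a segment $\epsilon=1$ for $G_\delta$ and $\epsilon=-1$ for $G_{-\delta}$.

**Summation.** A segment of length $l$ with $|\psi|<\delta$ contributes
$$l\,\frac{\sin(\delta-\psi)+\sin(\delta+\psi)}{2\sin\delta}=l\cos\psi$$
to $\lambda(K)$. This equals its contribution to $i(K,H)$.

For any other segment, the identity behind (2.1) bounds the absolute value of its contribution to $\lambda(K)$ by $l\cot\delta\,|\sin\psi|$. Its contribution $l|\cos\psi|$ to $i(K,H)$ has the same bound. Sum over the segments and use $i(K,G)=\sum l|\sin\psi|$. ∎

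## 5. The covering argument

Define the open *shadow* $\operatorname{Sh}_a(x)=\{F:\kappa(x,F)<a\}$. Since $P(x,F)=e^{2n(d(o,x)-\kappa(x,F))}$,
$$\mu_o(\operatorname{Sh}_a(x))\le e^{2na}e^{-2nd(o,x)},\qquad \mu_o\ge e^{-2nd(o,x)}\mu_x.\tag{5.1}$$

The *core* $\mathcal C_\delta(x)$ is the set of $G$ that are $\delta$-balanced and $\delta$-regular at $x$ and satisfy $\kappa(x,G)\le\log(C_1\delta^{-3})$. The constant $C_1$ is fixed by the next lemma.

**Lemma 5.1.** For a suitable $C_1=C_1(g,m)$, we have $\mu_x(\mathcal C_\delta(x))\ge1-C\delta$ for all $x$.

*Proof.* By (F1), choose a curve with $|\gamma|_x\ge\frac12e^{d(o,x)}|\gamma|_o$. By (F2) and (F4), $i(G,\gamma)\ge\sin\delta\;l_q(\gamma)$ outside a set of $\mu_x$-measure $C\delta$. If such a $G$ is also $\delta$-balanced, then (3.2) gives
$$|G|_o|\gamma|_o\ge i(G,\gamma)\ge c\,\delta^3|G|_x|\gamma|_x.$$
Hence $e^{\kappa(x,G)}\le C_1\delta^{-3}$. Now apply Proposition 3.3 and Lemma 4.1. ∎

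**Proposition 5.2.** If $\mathcal C_\delta(x)\cap\mathcal C_\delta(y)\ne\emptyset$ and $d(o,y)\le d(o,x)$, then
$$d(o,y)+d(y,x)\le d(o,x)+D,\qquad e^D=C\delta^{-8}.$$
Consequently $\operatorname{Sh}_a(x)\subset\operatorname{Sh}_{a+D}(y)$ for all $a$.

*Proof.* Let $G$ lie in both cores. We first show that
$$d(x,y)\le\left|\log\frac{|G|_y}{|G|_x}\right|+\log(C\delta^{-5}).\tag{5.2}$$
This assertion is symmetric, so for its proof assume $|G|_x\le|G|_y$.

Choose $\tau$ carrying $G$. Let $K_\pm=G_{\pm\delta}$ be the rotations of $G$ **at $x$**. Let $H'$ and $\lambda$ be the horizontal foliation and the linear function of Lemma 4.2 **at $y$**. Then
$$\lambda(G)=|G|_y^2,\qquad i(K_\pm,G)=\sin\delta\,|G|_x^2.$$
By (4.1) and Lemma 4.2,
$$i(K_+,H')+i(K_-,H')\le2\cos\delta\,|G|_y^2+4\cos\delta\,|G|_x^2\le6|G|_y^2.$$
Applying (3.2) at $y$ gives $|K_\pm|_y\le C\delta^{-2}|G|_y$. For any curve $\gamma$, (2.1) and (3.2) at $x$ now give
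$$c\,\delta^3|G|_x|\gamma|_x\le i(K_+,\gamma)+i(K_-,\gamma)\le C\delta^{-2}|G|_y|\gamma|_y.$$
Kerckhoff's formula in (F1) yields (5.2).

Next,
$$\log\frac{|G|_y}{|G|_x}=d(o,x)-d(o,y)+\kappa(y,G)-\kappa(x,G),$$
and both values of $\kappa$ lie in $[0,\log(C_1\delta^{-3})]$. With (5.2), this proves the first assertion. The second follows from
$$\kappa(y,F)\le\kappa(x,F)+d(o,y)+d(y,x)-d(o,x).\qquad∎$$

### Proof of Theorem 3

Put $p_0=16n+1$. We first prove that, for a Borel set $A$ and $0<\varepsilon<1$,
$$\mu_o\{M_a\mathbf 1_A>\varepsilon\}\le Ce^{2na}\varepsilon^{-p_0}\mu_o(A).\tag{5.3}$$

The set on the left is the union of the open sets $\operatorname{Sh}_a(x)$ over all $x$ with $\mu_x(A)>\varepsilon$. By inner regularity, it suffices to bound the union over a finite set $X$ of such points. Take $\delta=c\varepsilon$ so that $\mu_x(\mathcal C_\delta(x))\ge1-\varepsilon/2$ for all $x$.

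Go through $X$ in order of nondecreasing distance from $o$. Select a point if its core is disjoint from the cores already selected, and let $Y$ be the selected set. Proposition 5.2 and (5.1) give
$$\mu_o\Big(\bigcup_{x\in X}\operatorname{Sh}_a(x)\Big)\le\sum_{y\in Y}\mu_o(\operatorname{Sh}_{a+D}(y))\le e^{2n(a+D)}\sum_{y\in Y}e^{-2nd(o,y)}.$$
On the other hand, the selected cores are disjoint, so
$$\mu_o(A)\ge\sum_{y\in Y}\mu_o(A\cap\mathcal C_\delta(y))\ge\frac\varepsilon2\sum_{y\in Y}e^{-2nd(o,y)}.$$
This proves (5.3).

For $t>0$ we have $|\varphi|\le t+\sum_{k\ge0}2^{k+1}t\,\mathbf 1_{\{|\varphi|>2^kt\}}$. Apply (5.3) to these sets with $\varepsilon_k=2^{-k-1}(k+1)^{-2}$. Since $\sum2^{k+1}\varepsilon_k<2$,
$$\mu_o\{M_a\varphi>3t\}\le Ce^{2na}\sum_k\varepsilon_k^{-p_0}\mu_o\{|\varphi|>2^kt\}.$$
Multiply by $t^{p-1}$ and integrate. The series $\sum\varepsilon_k^{-p_0}2^{-kp}$ converges for $p>p_0$, which gives the maximal inequality.

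Let $F$ be as in (F3), and normalize $|F|_o=|G|_o=1$. For $x\in\Gamma_a(F)$,
$$|G|_x\ge\frac{i(F,G)}{|F|_x}\ge i(F,G)\,e^{d(o,x)-a}.$$
So $P(x,\cdot)\to0$ uniformly outside any neighbourhood of $F$, as $x\to\infty$ in $\Gamma_a(F)$. Hence $P[\psi]$ has admissible limit $\psi(F)$ whenever $\psi$ is continuous.

For $\varphi\in L^p$, it follows that
$$\limsup_{x\to\infty,\ x\in\Gamma_a(F)}|P[\varphi](x)-\varphi(F)|\le M_a(\varphi-\psi)(F)+|\varphi-\psi|(F).$$
Let $\psi\to\varphi$ in $L^p$, and then let $a$ run through the positive integers. ∎

## 6. The local Fatou theorem

We use two classical theorems for a holomorphic function on the unit disc $\mathbb D$ [CL, Chapter 8].

- **Plessner.** At almost every boundary point, either there is a finite nontangential limit, or every truncated Stolz angle has dense image.
- **Lusin–Privalov.** If the nontangential limit is constant on a set of positive measure, the function is constant.

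### Proof of Theorem 1

For $\zeta\in\partial\mathbb D$ let $\Lambda(\zeta)=\{z:|\zeta-z|<2(1-|z|)\}$. This region contains $0$. It lies within Kobayashi distance $\rho$ of the radius to $\zeta$, for an absolute constant $\rho\ge1$. By Lemma 5.1, there is $a_1=a_1(g,m)$ with $\mu_x(\operatorname{Sh}_{a_1}(x))>0.99$ for all $x$. Put $a_0=a_1+2\rho$.

If alternative 2 fails at $F$, there are $b\in\mathbb Q(i)$ and positive rationals $s,R$ such that
$$|f-b|\ge s\quad\text{on }\Gamma_{a_0}(F)\cap\{d(o,\cdot)>R\}.\tag{6.1}$$
Fix $b,s,R$, and let $E$ be the closed set of $F$ satisfying (6.1). It suffices to prove alternative 1 almost everywhere on $E$. Put $h=s/(f-b)$. This function is holomorphic, with $|h|\le1$, on the union $\Omega$ of the regions in (6.1) over $F\in E$.

**Step 1: radial limits.** Consider a Teichmüller disc centred at $o$. If $\zeta$ corresponds to $F\in E$, then $\Lambda(\zeta)$ maps into $\Gamma_{a_0}(F)$. By Plessner's theorem and (F2), $f$ has a finite limit $f^*(F)$ along $\mathbf r^o_F$ for almost every $F\in E$.

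Let $E'\subset E$ be a Borel set of full measure in $E$ on which this and (F3) hold. Put $h^*=s/(f^*-b)$, which is nowhere zero. For $F\in E'$, the unit balls about all sufficiently distant points of $\mathbf r^o_F$ lie in $\Omega$. The Schwarz lemma on Teichmüller discs through these points, together with (F3), shows that $h\to h^*(F)$ along $\mathbf r^x_F$ for every $x$.

**Step 2: a two-constants estimate.** For $|w|\le2$ and $0<\eta<1$, let $A=\{G\in E':|h^*(G)-w|<\eta\}$. We claim that
$$d(o,x)>R+a_0\ \text{ and }\ \mu_x(A)>0.99\quad\Longrightarrow\quad x\in\Omega\ \text{ and }\ |h(x)-w|\le\sqrt{3\eta}.\tag{6.2}$$

Let $G\in A\cap\operatorname{Sh}_{a_1}(x)$, and let $y$ be within distance $\rho$ of $\mathbf r_G^x$. Then $\kappa(y,G)<a_0$, and
$$d(o,y)\ge\log\frac{|G|_o}{|G|_y}\ge d(o,x)-a_1-\rho>R.$$
So $y\in\Omega$.

By (F2), there is a Teichmüller disc $\iota:\mathbb D\to\mathcal T$ with $\iota(0)=x$ whose directions in $A\cap\operatorname{Sh}_{a_1}(x)$ have normalized measure greater than $0.98$. For these directions, $\iota(\Lambda(\zeta))\subset\Omega$. By Plessner's theorem and Step 1, at almost all of them $h\circ\iota$ converges in $\Lambda(\zeta)$ to the corresponding value of $h^*$. By Egorov's theorem, this convergence is uniform on a compact set $Z$ of such directions, of measure greater than $0.98$.

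Put $W=\bigcup_{\zeta\in Z}\Lambda(\zeta)$. On $W$ we have $|h\circ\iota-w|\le3$, and the upper limit of this quantity as $|z|\to1$ is at most $\eta$.

Let $U(z)$ be the harmonic measure of $\partial\mathbb D\setminus Z$ in $\mathbb D$. If $z\in\mathbb D\setminus W$, the arc $\{\zeta:|\zeta-z/|z||<1-|z|\}$ misses $Z$. Its length is at least $2(1-|z|)$, and the Poisson kernel on it is at least $1/(4(1-|z|))$. So $U(z)\ge1/(4\pi)$. The maximum principle on $W$ gives
$$\log|h\circ\iota-w|\le\log\eta+4\pi U\log(3/\eta).$$
Since $4\pi U(0)<1/2$, this proves (6.2).

**Step 3: admissible limits.** Apply Theorem 3 to the indicator functions of the countably many sets $A$ with rational $w$ and $\eta$. For almost every $F\in E'$, the function $x\mapsto\mu_x(A)$ has admissible limit $1$ at $F$ for each such $A$ containing $F$. By (6.2), on every $\Gamma_a(F)$,
$$\limsup_{x\to\infty}|h(x)-h^*(F)|\le\eta+\sqrt{3\eta}.$$
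Here $\eta$ can be taken arbitrarily small. Since $h^*(F)\ne0$, the function $f=b+s/h$ has admissible limit $f^*(F)$.

**Uniqueness.** Suppose $f$ has admissible limit $L$ on a set of positive measure, and let $x\in\mathcal T$. By (F2), on some Teichmüller disc centred at $x$, the function $f$ has nontangential limit $L$ on a set of positive measure. The Lusin–Privalov theorem gives $f(x)=L$. ∎

### Proof of Corollary 4

Let $f$ be bounded and holomorphic. As in [M3], average the mean value property and the submean inequality over the Teichmüller discs centred at $x$. This gives
$$f=P[f^*],\qquad |f|^s\le P[|f^*|^s]\quad(s>0).$$
For (a), take $s=p/(16n+2)$ and apply Theorem 3 with exponent $16n+2$.

For (b), extremal length is $C^1$ in $x$, and by (F1) the derivatives of $P(\cdot,G)$ are locally bounded uniformly in $G$. So we may differentiate under the integral. The stated condition then says exactly that $P[\varphi]$ is holomorphic.

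It holds for $\varphi=f^*$ because $f=P[f^*]$. Conversely, if it holds, then $P[\varphi]$ is a bounded holomorphic function, and Theorem 3 shows that its boundary function is $\varphi$. ∎

## 7. Proof of Theorem 5

Here $m=0$ and $n\ge3$, and constants may depend on $o$.

Masur's logarithm law [Ma3] says that, for almost every $F$, the distance $d_{\mathcal M}$ in moduli space satisfies
$$\limsup_{t\to\infty}\frac{d_{\mathcal M}(o,\mathbf r^o_F(t))}{\log t}=\frac12.$$
Minsky's product regions theorem [Mi] gives $d_{\mathcal M}(o,x)\le\frac12\log(1/\min_\gamma\operatorname{Ext}_x(\gamma))+C$. So for almost every $F$ there are times $t_k\to\infty$ and curves $\gamma_k$ with
$$\operatorname{Ext}_{\mathbf r^o_F(t_k)}(\gamma_k)\le t_k^{-9/10}.$$
No curve occurs infinitely often, since $|\gamma|_{\mathbf r^o_F(t)}\ge e^ti(F,\gamma)/|F|_o$.

For a curve $\gamma$ put
$$L_\gamma=1+\big|\log|\gamma|_o\big|,\qquad b_\gamma=|\gamma|_o^{-2n}L_\gamma^{-2},\qquad U_\gamma=\{x:\operatorname{Ext}_x(\gamma)<L_\gamma^{-3/4}\}.$$
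Curves are integer points in the cones $V(\tau)$, so there are $O(R^{2n})$ curves with $|\gamma|_o\le R$. Hence $\sum b_\gamma<\infty$.

By (F1), $L_{\gamma_k}\le t_k+C$. So almost every ray from $o$ meets infinitely many $U_\gamma$. On $U_\gamma$,
$$b_\gamma P(x,\gamma)=L_\gamma^{-2}\operatorname{Ext}_x(\gamma)^{-n}\ge L_\gamma^{1/4}.$$

Choose a compact set $X_\gamma\subset U_\gamma$ so large that the rays meeting $U_\gamma$ but not $X_\gamma$ have $\mu_o$-measure at most $b_\gamma$. By Borel–Cantelli, almost every ray meets infinitely many $X_\gamma$.

The kernel is continuous and $\mu_o$ has full support. So there is a probability density $\varphi_\gamma$, supported near $\gamma$, with $P[\varphi_\gamma]\ge\frac12P(\cdot,\gamma)$ on $X_\gamma$.

The function $\varphi=\sum b_\gamma\varphi_\gamma$ is integrable, and $P[\varphi]\ge\frac12L_\gamma^{1/4}$ on $X_\gamma$. Only finitely many $L_\gamma$ lie below any given bound. Hence $P[\varphi]$ is unbounded along almost every ray from $o$. ∎
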